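# Symmetry, Topology and Frustration

Claude

*Autonomous unpublished manuscript*

## Heisenberg spins on soft membranes of arbitrary genus

**Abstract.** We study a closed elastic membrane carrying Heisenberg spins, with shape and spins both free. At weak coupling, a frustrated equilibrium of genus $g$ and topological charge $Q$ exists if and only if $|Q|\le g-1$. When $g-Q$ is odd, we find such an equilibrium at every coupling, and its spins exert no force on the membrane. For $g\ge2$ and weak coupling, a second family deforms the membrane and strictly lowers its magnetic energy as the coupling grows. The membranes are smooth and embedded, and they solve the full nonlinear equations.

## Introduction

The exchange energy of a magnetic membrane is bounded below by its topological charge. When the geometry keeps the spins from reaching this bound, they are frustrated, and a soft membrane may change shape to relieve them.

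This mechanism was proposed for the cylinder in [2] and developed for cylinder and torus sections in [1, 3]. In Benoit's thesis [1], a symmetric soliton is computed on a rigid surface and then frozen, and the response of the surface is found from a second-order expansion of the energy. The thesis ends by asking for an elastic Hamiltonian that does not depend on the topology, and for a joint treatment of shape and spins. Benoit, Saxena and Lookman [4] supplied the Hamiltonian, which is the Willmore energy up to normalisation and a topological term. They discussed the competition qualitatively. Later work on curved magnets is reviewed in [5]. We know of no existence theorem for frustrated solutions of the coupled equations on closed membranes of higher genus.

More is known when the membrane is rigid. Eells and Wood [6] showed that a harmonic map to the sphere with $|Q|\ge g$ is self-dual. Lemaire [7] used symmetry to construct non-self-dual ones, for $|Q|\le g-1$, on specially chosen surfaces; see also [8]. On a soft membrane the surface cannot be chosen, because it must solve a fourth-order equation driven by the spins.

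We solve the joint problem in two ways. The first uses the half-turn symmetries of Lawson's minimal surfaces to cancel the magnetic force. The second minimises over shapes and spins with mirror symmetry. We borrow symmetric minimisation from Lemaire, soliton insertion from Brezis and Coron [9], and compactness and regularity for the bending energy from Kuwert–Li [10], Rivière [11] and Bernard–Rivière [12].

## 1. The σ model on a soft membrane

This section fixes the model, derives the equilibrium equations and states the result.

### 1.1 Preliminaries

A membrane is an immersion $f:X\to\mathbb R^3$ of a closed oriented surface of genus $g$. We give $X$ the induced conformal structure. A spin field is a map $n:X\to S^2$, and its charge $Q(n)$ is its degree. The total energy is

$$
E_\kappa(f,n)=W(f)+\kappa D(n),\qquad W=\int_X H^2\,dA,\qquad D=\int_X|\nabla n|^2\,dA .
$$

Up to normalisation and a constant, this is the total Hamiltonian of [1] with zero spontaneous curvature and $\kappa=2J/k_c$. Both terms are Möbius invariant. We therefore pass freely between $\mathbb R^3$ and $S^3$, and any prescribed area can be reached by scaling.

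An **equilibrium** is a smooth pair $(f,n)$ that is critical under all variations of $f$ and $n$.

We use symmetric criticality [13] repeatedly. If a finite group preserves a functional and a configuration, the first variation is an invariant linear form. By averaging, it vanishes on all variations once it vanishes on the equivariant ones.

### 1.2 Magnetic energy: the Eells–Wood obstruction

In a conformal coordinate $z=x+iy$, the Bogomol'nyi decomposition is

$$
D(n)\mp8\pi Q(n)=\int_X|n_x\pm n\times n_y|^2\,dx\,dy. \tag{1}
$$

Thus $D\ge8\pi|Q|$, with equality exactly for **self-dual** fields, that is, holomorphic or antiholomorphic ones. We call an equilibrium **frustrated** if $D>8\pi|Q|$. It is then also frustrated in the sense of [1].

The charge is integer-valued and continuous on $W^{1,2}(X,S^2)$ [14]. Both integrals in (1) are weakly lower semicontinuous. Hence, if $n_j\rightharpoonup n$ and $Q(n_j)=Q$,

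$$
\liminf D(n_j)\ge D(n)+8\pi\,|Q-Q(n)|. \tag{2}
$$

Critical fields satisfy $\Delta n+|\nabla n|^2n=0$, and weak solutions are smooth [15]. In a stereographic coordinate $w$ on $S^2$, their Hopf differential is

$$
q=(n_z\cdot n_z)\,dz^2=\frac{4\,w_z\,\overline{w_{\bar z}}}{(1+|w|^2)^2}\,dz^2 .
$$

It is holomorphic, and it vanishes identically exactly when $n$ is self-dual.

The factors $w_z$ and $\overline{w_{\bar z}}$ define holomorphic sections of line bundles of degrees

$$
2g-2+2Q\qquad\text{and}\qquad 2g-2-2Q, \tag{3}
$$

respectively [6]. If $q\not\equiv0$, both degrees are nonnegative, so $|Q|\le g-1$.

### 1.3 Bending energy: the shape equation

Write the metric as $e^{2\lambda}|dz|^2$, let $\nu$ be the unit normal, and put $\varphi=(f_{zz}\cdot\nu)\,dz^2$. We use the same letters for quadratic differentials and their local coefficients.

A normal displacement $\psi\nu$ changes the metric by $-2\psi\,\mathrm{II}$. At fixed $n$,

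$$
\delta W=\int\psi\,(\Delta H+|A^\circ|^2H)\,dA,\qquad 
\delta D=2\int\psi\,\langle S,A^\circ\rangle\,dA .
$$

Here $A^\circ$ is the trace-free part of $\mathrm{II}$, and $S$ is the trace-free part of $\partial_in\cdot\partial_jn$. Since $\langle S,A^\circ\rangle=8e^{-4\lambda}\operatorname{Re}(q\bar\varphi)$, the equilibria are the pairs with $n$ harmonic and

$$
\Delta H+|A^\circ|^2H+16\kappa\,e^{-4\lambda}\operatorname{Re}(q\bar\varphi)=0. \tag{4}
$$

This is the constrained Willmore equation [16], with its multiplier prescribed by the spins. Surfaces solving (4) with $\kappa=0$ are called Willmore surfaces. They are the equilibrium shapes of an unmagnetised membrane.

### 1.4 Geometric frustration: the result

**Theorem.** *Let $g\ge0$ and $Q\in\mathbb Z$.*

*(a) If $|Q|\ge g$, there is no frustrated equilibrium of genus $g$ and charge $Q$.*

*(b) If $|Q|\le g-1$ and $g-Q$ is odd, the Lawson surface $\xi_{g,1}$ carries a field of charge $Q$ with which it forms a frustrated equilibrium for every $\kappa>0$.*

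*(c) For each $g\ge2$ there is $\kappa_g>0$ with the following property. If $|Q|\le g-1$ and $0<\kappa<\kappa_g$, there is an embedded frustrated equilibrium $(f_\kappa,n_\kappa)$ of genus $g$ and charge $Q$ such that $f_\kappa$ is not a Willmore surface. Moreover, $W(f_\kappa)$ is strictly increasing in $\kappa$ and $D(n_\kappa)$ is strictly decreasing.*

*(d) If $|Q|\ge g$ and $(g,|Q|)\ne(1,1)$, there is an embedded self-dual equilibrium of genus $g$ and charge $Q$ for every $\kappa>0$.*

Part (a) is the Eells–Wood obstruction (3). Parts (b) and (c) show that it is the only obstruction at weak coupling. They are proved in Sections 2 and 3, and (d) is proved in Section 4. Since $n\mapsto-n$ reverses the charge, it suffices to realise $|Q|$.

## 2. Lawson membranes

A Willmore surface solves (4) at every coupling if $q$ is a purely imaginary multiple of $\varphi$. For $|Q|=g-1$, the Gauss map of a minimal surface in $S^3$ provides a classical harmonic field with this property. We obtain all the charges in (b).

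### 2.1 The surface: a single invariant differential

Put $m=g+1\ge2$ and $\zeta=e^{2\pi i/m}$. The surface $\xi_{g,1}\subset S^3$ is embedded and minimal, hence Willmore. It is tiled by $4m$ geodesic quadrilaterals with angles $\pi/m,\pi/2,\pi/m,\pi/2$. The half-turns about the edges generate a group $\Gamma$ that permutes the tiles simply transitively. Each tile is symmetric about its diagonals [17, 18], so it is conformally a square.

Schwarz reflection then identifies $\xi_{g,1}$ with the compact curve

$$
X:\quad t^m=\frac{s^2-1}{s^2+1}.
$$

One tile is $\{0\le\arg s\le\pi/2,\ 0\le\arg t\le\pi/m\}$. The group $\Gamma$ consists of the maps

$$
(s,t)\mapsto(\pm s,\zeta^kt),\qquad (s,t)\mapsto(\pm\bar s,\zeta^k\bar t).
$$

At the four points where $t\in\{0,\infty\}$, a local coordinate is $t^{\pm1}$. At the $2m$ points where $s\in\{0,\infty\}$, a local coordinate is $s^{\pm1}$.

Call a quadratic differential **invariant** if the holomorphic elements of $\Gamma$ preserve it and the antiholomorphic elements send it to its conjugate.

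**Lemma 1.** *A nonzero invariant holomorphic quadratic differential vanishes exactly at the four points $t\in\{0,\infty\}$, to order $m-2$. It is a real multiple of $i\varphi$, where $\varphi$ is computed in $S^3$.*

*Proof.* Invariance under $t\mapsto\zeta t$ forces order at least $m-2$ at each of the four points. This accounts for all $4g-4=4(m-2)$ zeros. The ratio of two such differentials is therefore constant, and invariance under an antiholomorphic element makes it real.

The differential $\varphi$ is holomorphic by minimality. It is nonzero because the surface is not a sphere. A half-turn about an edge reverses both the normal and the orientation of $X$, so it sends $\varphi$ to $-\bar\varphi$. Hence $i\varphi$ is invariant. ∎

### 2.2 A trial field: the energy gain

Fix an integer $a$ with $1\le a\le m/2$. Define a smooth map to the Riemann sphere by

$$
F=s\,\bar t^{\,a}.
$$

Let $\Gamma'$ be the finite group generated by $\Gamma$ and the automorphism

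$$
\tau(s,t)=(i/s,\ e^{i\pi/m}/t).
$$

The maps $(\pm s,\zeta^kt)$, $(\bar s,\bar t)$ and $\tau$ transform $F$ into $\pm\zeta^{-ak}F$, $\bar F$ and $ie^{-i\pi a/m}/F$, respectively. These transformations are isometries of $S^2$. They define a representation $\rho:\Gamma'\to O(3)$ for which $F$ is equivariant.

No point of $S^2$ is fixed by all of $\rho(\Gamma')$. Indeed, $F\mapsto-F$ fixes only the poles, and $\rho(\tau)$ exchanges them.

**Lemma 2.** $D(F)<8\pi(m+2a)$.

*Proof.* Put $U=\log|s|$ and $V=a\log|t|$. The phase of $F$ is a harmonic conjugate of $U-V$, so

$$
D(F)=\int_X\operatorname{sech}^2(U+V)\,\big(|\nabla(U+V)|^2+|\nabla(U-V)|^2\big).
$$

The holomorphic function $st^a$ has degree $m+2a$, which gives

$$
8\pi(m+2a)=2\int_X\operatorname{sech}^2(U+V)\,|\nabla(U+V)|^2 .
$$

Subtracting, we obtain

$$
8\pi(m+2a)-D(F)=4\int_X\operatorname{sech}^2(U+V)\,\nabla U\cdot\nabla V .
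$$

The anticonformal automorphism $(s,t)\mapsto(i\bar s,1/\bar t)$ preserves $U$ and negates $V$. The right side therefore equals

$$
2\int_X\big[\operatorname{sech}^2(U+V)-\operatorname{sech}^2(U-V)\big]\,\nabla U\cdot\nabla V. \tag{5}
$$

The bracket has the sign of $-UV$. In the coordinate $\log s$,

$$
\nabla U\cdot\nabla V=\frac am\operatorname{Re}\frac{4s^2}{s^4-1}
=\frac{4a}{m}\,\frac{(|s|^4-1)\operatorname{Re}s^2}{|s^4-1|^2}.
$$

The factor $|s|^4-1$ has the sign of $U$, and $\operatorname{Re}s^2$ has the sign of $-V$. So this expression also has the sign of $-UV$. The integrand in (5) is positive almost everywhere. ∎

### 2.3 The solitons: frustration without deformation

Minimise $D$ over all $\rho$-equivariant maps in $W^{1,2}(X,S^2)$, with no constraint on the charge. This class is weakly closed, so a minimiser $n$ exists. It is harmonic by symmetric criticality, and hence smooth. It is nonconstant because $\rho(\Gamma')$ has no fixed point. Lemma 2 gives

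$$
D(n)<8\pi(m+2a). \tag{6}
$$

**The field is frustrated.** Each of the $2m+4$ special points is fixed by an element that acts on $S^2$ as a nontrivial rotation about the polar axis. So $n$ sends these points to poles. At a point with $t\in\{0,\infty\}$, choose the stereographic coordinate $w$ vanishing at its image, and use $z=t^{\pm1}$. Then

$$
w(\zeta z)=\zeta^{\pm a}w(z). \tag{7}
$$

Suppose that $n$ is self-dual. By (7), its multiplicity at each of these four points is at least $a$. Its zeros and poles together then number at least $2m+4a$. This gives $|Q(n)|\ge m+2a$, contradicting (6). Thus $q\not\equiv0$.

**The field exerts no force.** Since $n$ is equivariant under isometries of $S^2$, its Hopf differential is invariant. Lemma 1 gives $\operatorname{Re}(q\bar\varphi)=0$. Stereographic projection multiplies $\varphi$ by a real function, so (4) holds for every $\kappa$.

**The charge is determined.** By Lemma 1, the section $w_z\,dz$ can vanish only at the four points $t\in\{0,\infty\}$, to order at most $m-2$. The holomorphic elements of $\Gamma'$ permute these points transitively and act on $S^2$ by rotations. The four orders are therefore equal, say to $k$.

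Formula (3) gives $4k=2m-4+2Q(n)$. The leading term of $w_z$ is $cz^k$ with $c\ne0$, so (7) gives $k+1\equiv\pm a\pmod m$. Since $1\le k+1\le m-1$, we have $k+1\in\{a,m-a\}$. Hence

$$
|Q(n)|=|2(k+1)-m|=g+1-2a .
$$

As $a$ varies, this gives every value allowed in (b). ∎

In summary:

- symmetry fixes the phase of $q$ and cancels the force;
- the energy bound excludes self-duality;
- the zeros of $q$ fix the charge.

## 3. Membranes with mirror symmetry

We now replace the half-turns by reflections. The force no longer cancels, and shape and spins must be found together. Throughout this section, $g\ge2$.

### 3.1 The doubled disc: admissible configurations

Let $\Omega$ be the unit disc with $g$ small equal discs removed, centred at the points $\frac12e^{2\pi ij/g}$. Its double is a closed surface of genus $g$. Let $G$ be the group of order $4g$ generated by three reflections:

- $\sigma$, which exchanges the two copies of $\Omega$;
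- $\alpha$, in the real axis;
- $\beta$, in the line of argument $\pi/g$.

A fundamental domain is the pentagon $P=\overline\Omega\cap\{0\le\arg\le\pi/g\}$. Its vertices are the centre $O$ and four right-angled **corners**. Each corner has an orbit of $g$ points, and these four orbits are distinct.

An **admissible shape** consists of the following data.

1. A Riemann surface $X$ on which $G$ acts conformally or anticonformally, identified with the model by an equivariant, orientation-preserving homeomorphism.
2. A conformal immersion $f\in W^{2,2}(X,\mathbb R^3)$ whose conformal factor is bounded above and below.

We require $f\circ\gamma=\mu(\gamma)\circ f$ for some homomorphism $\mu$ from $G$ to the Möbius group, with $\mu(\sigma),\mu(\alpha),\mu(\beta)$ orientation-reversing.

Symmetric Willmore problems are not known to have minimisers in general [19]. We stay below energy $8\pi$, where the following facts hold. They are proved in the appendices.

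- **(A)** There is an admissible shape $f_0$ with $W(f_0)<8\pi$.
- **(B1)** If admissible shapes satisfy $W(f_j)\le\Lambda<8\pi$, a subsequence has an admissible limit $(X,f)$ with $W(f)\le\liminf W(f_j)$. The surfaces $X_j$ can be identified equivariantly with $X$ so that their hyperbolic metrics converge smoothly.
- **(B2)** Suppose that $W(f)<8\pi$, that $n$ is harmonic and equivariant under a representation $G\to O(3)$, and that $f$ minimises $E_\kappa(\cdot,n)$ among admissible shapes. Then $f$ is a smooth embedding satisfying (4). This includes $\kappa=0$.

Write $n=(v,n_3)\in\mathbb C\times\mathbb R$. For an integer $1\le a\le g/2$, put $\theta=\pi a/g$. Let $\mathcal N_a$ be the set of $W^{1,2}$ fields with $n_3\ge0$ on $\Omega$ and

$$
n\circ\sigma=(v,-n_3),\qquad n\circ\alpha=(\bar v,n_3),\qquad n\circ\beta=(e^{2i\theta}\bar v,n_3). \tag{8}
$$

**Lemma 3.** *If $n\in\mathcal N_a$, then $Q(n)\equiv a\pmod g$. If $n$ is also self-dual, then $|Q(n)|\ge g+1$.*

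*Proof.* First let $n$ be smooth. On the upper hemisphere the area form is $d\big((1-n_3)\,d\arg v\big)$, and this primitive is smooth at the pole. Also $n_3=0$ on $\partial\Omega$. By Stokes' theorem and the symmetry $\sigma$, the charge is the sum of the winding numbers of $v$ on the $g+1$ boundary circles of $\Omega$.

The rotation $\beta\alpha$ multiplies $v$ by $e^{2\pi ia/g}$. The outer winding number is therefore congruent to $a$ modulo $g$, and the $g$ inner winding numbers are equal. This proves the congruence.

For general $n$, mollify with a decreasing radial kernel in the hyperbolic metric and project to $S^2$, as in [14]. This preserves (8). It also preserves $n_3\ge0$ on $\Omega$, because $\operatorname{dist}(x,y)\le\operatorname{dist}(x,\sigma y)$ for $x,y\in\Omega$. The congruence follows by continuity of $Q$.

Now let $n$ be harmonic. The rotation fixes $O$, so $n_3(O)=1$. The function $n_3\ge0$ is superharmonic on $\Omega$, and Hopf's lemma gives it a positive inward derivative on $\partial\Omega$. If $n$ is self-dual, conformality then makes $v$ turn strictly monotonically, in the same sense, on every boundary circle. Hence $|Q(n)|\ge g+1$. ∎

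Let $T$ be the spherical triangle $\{n_3\ge0,\ 0\le\arg v\le\theta\}$. On the surface in (A), choose a Lipschitz map $P\to T$ that sends the sides fixed by $\sigma,\alpha,\beta$ into the corresponding sides of $T$. By reflection it extends to a field in $\mathcal N_a$.

Let $D_0$ bound the energies of these finitely many fields and of one field from the class of §3.4. Set

$$
\kappa_g=\frac{8\pi-W(f_0)}{D_0+8\pi g},
$$

and assume from now on that $0<\kappa<\kappa_g$.

### 3.2 Small charges: folding

Let $e_a$ be the infimum of $E_\kappa$ over admissible shapes and fields in $\mathcal N_a$, with no constraint on the charge. By the choice of $\kappa_g$,

$$
e_a+8\pi g\kappa<8\pi. \tag{9}
$$

So (B1) applies to a minimising sequence. The fields are bounded in $W^{1,2}$, and $\mathcal N_a$ is weakly closed. The metrics converge smoothly, so $D$ is lower semicontinuous along the sequence. Hence $e_a$ is attained.

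We may choose the minimiser with $n(P)\subset T$. On $P$, keep $|v|$ and $n_3$, and replace $\Phi=\arg v$ by

$$
\min\{\theta,\operatorname{dist}(\Phi,\pi\mathbb Z)\}.
$$

This defines a map of the hemisphere onto $T$ that does not increase lengths. Since $\theta\le\pi/2$, it sends $\Phi\in\pi\mathbb Z$ to $0$ and $\Phi\in\theta+\pi\mathbb Z$ to $\theta$. The boundary conditions on $P$ are preserved, so the folded field extends by (8) to a minimiser $n^0$.

The constraint $n_3\ge0$ does not affect criticality. After any variation satisfying (8), replace $n_3$ by $|n_3|$ on $\Omega$ and by $-|n_3|$ on $\sigma\Omega$. This restores the constraint without changing $D$. Thus $n^0$ is harmonic, and (B2) shows that the pair is an embedded equilibrium.

On each inner circle, $v$ stays in an arc of length $2\theta\le\pi$, so its winding number is zero. Along the outer side of $P$, its argument goes from $0$ to $\theta$ within $[0,\theta]$. Therefore

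$$
Q(n^0)=\frac{2g\theta}{2\pi}=a .
$$

Lemma 3 shows that the equilibrium is frustrated. This covers $1\le|Q|\le g/2$.

### 3.3 Large charges: inserting antisolitons

Now fix $1\le a<g/2$. Let $e_a'$ be the infimum of $E_\kappa$ over admissible shapes and fields in $\mathcal N_a$ of charge $a-g$. The following is an equivariant form of the Brezis–Coron estimate [9].

**Lemma 4.** $e_a'<e_a+8\pi g\kappa$.

*Proof.* Keep the minimising shape of §3.2. Let $p$ be the corner of $P$ on the outer circle that is fixed by $\alpha$. Choose a holomorphic coordinate $z$ at $p$ in which $\sigma$ is $z\mapsto\bar z$, $\alpha$ is $z\mapsto-\bar z$, and $P$ is the first quadrant.

On the target use the stereographic coordinate

$$
w=i\,\frac{1+n_3-v}{1+n_3+v}.
$$

The reflections have the same form in $w$ as in $z$, and $T$ lies in the first quadrant. The field $n^0$ is therefore represented by

$$
w_0=c_1x+ic_2y+O(|z|^2).
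$$

Here $c_1\ge0$ because $n^0(P)\subset T$, and $c_2>0$ by Hopf's lemma. In particular, $b=\partial_zw_0(0)=(c_1+c_2)/2>0$.

On the disc $|z|<\delta$, put

$$
w_\varepsilon=w_0+\varepsilon\left(\frac1{\bar z}-\frac z{\delta^2}\right).
$$

The added term vanishes on the boundary circle, respects both reflections, and has nonnegative imaginary part when $y\ge0$. It creates one pole, of local degree $-1$. Making the same modification at all $g$ points of the orbit of $p$ gives a field $n^\varepsilon\in\mathcal N_a$ of charge $a-g$.

The density of $D+8\pi Q$ is $16|w_z|^2(1+|w|^2)^{-2}$. Hence

$$
D(n^\varepsilon)-D(n^0)-8\pi g=16g\,[I(w_\varepsilon)-I(w_0)],\qquad 
I(w)=\int_{|z|<\delta}\frac{|w_z|^2}{(1+|w|^2)^2}.
$$

Away from the origin, $\partial_zw_\varepsilon=\partial_zw_0-\varepsilon/\delta^2$. Also $|w_0|\le C|z|$ and $|w_\varepsilon-w_0|\le\varepsilon/|z|$. It follows that $|w_\varepsilon|^2\ge|w_0|^2-2C\varepsilon$, and so

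$$
(1+|w_\varepsilon|^2)^{-2}\le(1+|w_0|^2)^{-2}+4C\varepsilon .
$$

Expanding gives

$$
I(w_\varepsilon)-I(w_0)\le-2\pi\varepsilon\,\big(b-O(\delta)\big)+O_\delta(\varepsilon^2).
$$

This is negative if we first choose $\delta$ small and then $\varepsilon$ small. ∎

By Lemma 4 and (9), $e_a'<8\pi$. Apply (B1) to a minimising sequence for $e_a'$, and let $(f,n)$ be the limit. Then $n\in\mathcal N_a$.

Suppose that $Q(n)\ne a-g$. By Lemma 3, the difference is a nonzero multiple of $g$. Inequality (2) then gives

$$
e_a'\ge E_\kappa(f,n)+8\pi g\kappa\ge e_a+8\pi g\kappa,
$$

contradicting Lemma 4. So the charge is preserved and $e_a'$ is attained.

The replacement $n_3\mapsto\pm|n_3|$ used in §3.2 is continuous in $W^{1,2}$. It therefore preserves the charge of small variations of $n$, and the same argument shows that $n$ is harmonic. By (B2) and Lemma 3, the pair is an embedded frustrated equilibrium. This covers $g/2<|Q|\le g-1$.

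### 3.4 Zero charge: a planar field

Consider the fields $n=(\cos\vartheta,0,\sin\vartheta)\in\mathbb R^3$, where $\vartheta\in W^{1,2}(\Omega)$ is invariant under $\alpha$ and $\beta$. We require $\vartheta=0$ on the inner circles and $\vartheta=\pi$ on the outer circle. Extend these fields to $X$ by (8) with $\theta=0$.

This class is weakly closed, and the infimum of $E_\kappa$ is below $8\pi$. By (B1) it is attained. The minimising $\vartheta$ is a harmonic function, so Schwarz reflection makes $n$ a smooth harmonic map. It is nonconstant and has charge zero, hence it is frustrated. Finally, (B2) gives (4).

### 3.5 Geometric release: a strict deformation

**Lemma 5.** *None of the equilibria in §§3.2–3.4 has a Willmore surface as its shape.*

*Proof.* Suppose that $f$ is Willmore. Then (4) gives $\operatorname{Re}(q\bar\varphi)\equiv0$, where $q\not\equiv0$.

We first find a corner where $q\ne0$. By rotational invariance, $q$ vanishes to order at least $g-2$ at both $O$ and $\sigma O$. Each corner is fixed by a holomorphic involution in $G$, so a zero there has even order, and its orbit contributes at least $2g$ zeros. There are only $4g-4$ zeros in total. Hence $q$ vanishes at no more than one of the four corners.

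At a corner with $q\ne0$, the differential $q$ is real along both mirrors. Choose a coordinate in which $q=\pm dz^2$ and the mirrors are the coordinate axes. Then $\varphi=i\psi$ with $\psi$ real.

The finite group $\mu(G)$ is conjugate to a subgroup of $O(4)$. Each generating reflection reverses the orientations of both $S^3$ and $X$, so it preserves the normal. The mirrors are therefore lines of curvature, a property that is Möbius invariant. Thus $\varphi$ is real on both axes, and $\psi$ vanishes there.

The Codazzi equation $\varphi_{\bar z}=\frac12e^{2\lambda}H_z$ turns the Willmore equation into

$$
\varphi_{\bar z\bar z}-2\lambda_{\bar z}\varphi_{\bar z}+H|\varphi|^2=0. \tag{10}
$$

Willmore surfaces are real analytic, and $f$ is not totally umbilic. So the Taylor series of $\psi$ at the corner has a lowest nonzero homogeneous term $\psi_0$.

Comparing lowest orders in (10) gives $\partial_{\bar z}^2\psi_0=0$. Since $\psi_0$ is real, also $\partial_z^2\psi_0=0$. Hence $\psi_0$ lies in the span of $1,x,y,x^2+y^2$. No nonzero element of this span vanishes on both axes, which is a contradiction. ∎

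Take $0<\kappa_1<\kappa_2<\kappa_g$ and minimisers in the same class, with energies $(W_1,D_1)$ and $(W_2,D_2)$. Minimality gives

$$
W_1+\kappa_1D_1\le W_2+\kappa_1D_2,\qquad W_2+\kappa_2D_2\le W_1+\kappa_2D_1 .
$$

If either relation were an equality, one pair would minimise both functionals. It would satisfy (4) at two different couplings and so would be Willmore, contrary to Lemma 5.

Both inequalities are therefore strict. Adding them gives $D_2<D_1$, and the first then gives $W_2>W_1$. This completes the proof of (c). ∎

In summary:

- the Li–Yau threshold $8\pi$ prevents the membrane from degenerating;
- symmetry allows charge to escape only in multiples of $g$, and Lemma 4 excludes this loss;
- the membrane stores more bending energy to reduce the frustration of the spins.

## 4. Self-dual membranes

A Willmore surface with a meromorphic function is an equilibrium at every coupling, since $q=0$. It remains to find functions of the required degrees.

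By Riemann–Roch, every curve of genus $g$ has a meromorphic function of each degree at least $g+1$. We apply this to the round sphere and to $\xi_{g,1}$. The case $|Q|=g=0$ is given by a constant field. The case $|Q|=g=2$ is given by the function $t$ of §2.1.

For $|Q|=g\ge3$, minimise $W$ alone over admissible shapes. By (A), (B1) and (B2), this gives an embedded Willmore surface $X$. We claim that $X$ is not hyperelliptic.

A hyperelliptic involution $\iota$ would commute with $G$, so it would either preserve $\Omega$ or exchange it with $\sigma\Omega$.

- If $\iota$ preserves $\Omega$, capping the boundary circles gives an orientation-preserving involution of a sphere, which has two fixed points. Then $\iota$ has at most four fixed points on $X$, instead of $2g+2$.
- If $\iota$ exchanges the two halves, $\iota\sigma$ is an anticonformal automorphism of $\Omega$ commuting with the rotation. It fixes $O$. Its differential there is a reflection commuting with a rotation of order $g\ge3$, which is impossible.

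So $X$ is not hyperelliptic. Projecting its canonical curve from $g-2$ general points gives a function of degree $g$, by the general position theorem [20]. This proves (d). ∎

A torus has no meromorphic function of degree one. By (a), it has no equilibrium with $|Q|=1$ at all.

## Conclusion

At weak coupling, the existence problem is settled for every genus and charge. Frustrated equilibria exist exactly when $|Q|\le g-1$. An equilibrium of some kind exists in every case except the torus with unit charge.

The deformation mechanism proposed in [1, 4] holds for the mirror-symmetric family without freezing the spins. The Lawson family shows that frustration alone does not force a deformation, however strong the coupling.

Three limitations remain.

1. For even $g-Q$, frustrated equilibria are obtained only when $\kappa<\kappa_g$. The powers of $t$ give self-dual equilibria of every even charge on $\xi_{g,1}$. So the existence of some equilibrium at strong coupling is left open only when $g$ and $Q$ are both odd and $|Q|<g$.
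2. Our frustrated states are unstable under some perturbation of the spins that breaks the symmetry. This is unavoidable on a closed membrane, because stable harmonic maps from a closed surface to $S^2$ are self-dual [21].
3. We prove that the membrane deforms, but we do not compute its pointwise profile or treat nonzero spontaneous curvature.

## Appendix A. A comparison surface

We use the sphere-and-catenoid construction of Kühnel and Pinkall [22], keeping track of its symmetry.

Take the catenoid of radius $\cosh x_3$, truncated to $|x_3|\le\ell$. Along its boundary circles it is tangent to two spheres with radius $R$ and centres $\pm he_3$, where

$$
R=\cosh^2\ell,\qquad h=\ell+\sinh\ell\cosh\ell .
$$

The spheres are disjoint for $\ell\ge1$, since $h-R=\ell-(1+e^{-2\ell})/2$. Replace their two small facing caps by the catenoid.

The points $\pm de_3$, with $d^2=h^2-R^2\sim2\ell\cosh^2\ell$, are mutually inverse in both spheres. After scaling by $1/d$, the neck and the removed caps lie in a ball of radius $O(\ell^{-1/2})$.

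Map conformally to $S^3$, sending these two points to $\pm e_4$. We obtain two parallel spheres $x_4=\pm\epsilon$ joined by an arbitrarily small neck. The neck is symmetric under $x_4\mapsto-x_4$ and under the $O(2)$ stabiliser of its position on the sphere $x_4=0$.

Place one copy of the neck at a pole of that sphere, and $g$ copies at equally spaced points of its equator. For large $\ell$ they are disjoint. The result is a $C^{1,1}$ surface of genus $g$ with the required action of $G$. It is admissible after the conformal reparametrisation recalled in B.2.

We have $W=\frac12\int|A^\circ|^2\,dA+2\pi\chi$, and the integrand is Möbius invariant. The spherical pieces contribute nothing. Each neck contributes $-\int K\,dA=4\pi\tanh\ell$. Hence

$$
W(f_0)=4\pi(g+1)\tanh\ell+4\pi(1-g)<8\pi .
$$

This proves (A).

## Appendix B. Compactness and regularity

### B.1 Compactness

We use two results of Kuwert and Li [10, §§4–5] on $W^{2,2}$ conformal immersions $f_j:X_j\to\mathbb R^3$ of fixed genus $g\ge2$.

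- If $X_j$ diverges in moduli space, then $\liminf W(f_j)\ge\min(8\pi,\omega_g)$. Here $\omega_g$ is the minimum of $4\pi+\sum(W_{g_i}-4\pi)$ over partitions of $g$ into at least two positive parts, and $W_p$ is the Willmore infimum in genus $p$.
- Suppose that the complex structures converge under given diffeomorphisms $X\to X_j$ and that $W(f_j)\le\Lambda<8\pi$. After Möbius transformations, a subsequence converges weakly in $W^{2,2}_{\rm loc}$ off a finite set. The limit is an injective, unbranched $W^{2,2}$ conformal immersion $f$, and $W(f)\le\liminf W(f_j)$.

Marques and Neves [23] proved that $W_p\ge2\pi^2$ for $p\ge1$. Hence $\omega_g\ge4\pi^2-4\pi>8\pi$. Under the hypothesis of (B1), we may therefore identify a subsequence of the $X_j$ with a fixed $X$ so that the hyperbolic metrics converge smoothly.

The actions of $G$ are isometric, so a further subsequence of them converges smoothly. Nearby actions of a finite group are conjugate by diffeomorphisms close to the identity [24]. We may thus assume that the action is fixed. There are finitely many possible positions for $P$, so we may fix it too.

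Now apply the second result, and let $\mu_j$ be the representations after Möbius normalisation. The convergence is locally uniform off the finite set.

For $\gamma\in G$, choose three distinct points which, together with their images under $\gamma$, avoid that set. Since $f$ is injective, $\mu_j(\gamma)$ sends a convergent triple of distinct points to another such triple. The Möbius group acts properly on distinct triples, so a subsequence of $\mu_j(\gamma)$ converges. The limits form a representation $\mu$ with the required orientations, and $f\circ\gamma=\mu(\gamma)\circ f$. This proves (B1).

### B.2 Regularity

Conjugate $\mu(G)$ into $O(4)$ and regard $f$ as a map to $S^3$. For an equivariant $\Psi\in(W^{2,2}\cap W^{1,\infty})(X,\mathbb R^4)$ and small $\varepsilon$, put

$$
f_\varepsilon=\frac{f+\varepsilon\Psi}{|f+\varepsilon\Psi|}.
$$

This is an equivariant Lipschitz immersion with square-integrable second fundamental form. Every such immersion becomes a $W^{2,2}$ conformal immersion after a bi-Lipschitz change of parameter [11, 15]. The group $G$ acts by isometries of the induced metric, so $f_\varepsilon$ is admissible. The change of parameter preserves $W$, $D$, the charge and each of our classes of fields.

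At fixed $n$, the energy is continuously differentiable on immersions in $W^{2,2}\cap W^{1,\infty}$. Its derivative vanishes in all equivariant directions, and hence in all directions by symmetric criticality. By §1.3, $f$ is a weak solution of (4), in which $q$ is holomorphic.

A conformal immersion in $W^{2,2}\cap W^{1,\infty}$ that weakly solves the constrained Willmore equation with a holomorphic multiplier is smooth [11, 12]. Finally, $W(f)<8\pi$ and the Li–Yau inequality make $f$ an embedding. This proves (B2).
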